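\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathscr S}
\DeclareMathOperator{\divg}{div}

\begin{document}
\title[A sharp criterion for conformal normal metrics]{A sharp criterion for the local existence of conformal normal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In each dimension $n\ge3$, Zhang recently found smooth metrics that have no smooth conformal normal representative near a point. They are built from a radial profile and an angular function, and he showed that normalization requires the angular function to be analytic. We determine exactly which of these metrics can be normalized, for a wide class of profiles. Up to an exponential factor, the spherical harmonic components of the angular function must decay like the reciprocal of the Laplace transform of the profile at the indicial roots. When they do, there is exactly one normalizing factor with each prescribed first jet. For the Gaussian profile, this replaces Zhang's exponential rate by the optimal rate $\exp(-\ell^2/(4(n-1))+O(\ell))$. For the profiles $e^{-s^p}$, $p>1$, it proves the characterization that he asked about. As a consequence, every angular function other than a polynomial gives a counterexample for some profile.
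\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
We call a Riemannian metric $g$ \emph{conformal normal} at a point when its normal coordinates centered there satisfy
\begin{equation}\label{densityone}
 \det(g_{ij})=1
\end{equation}
near the center. Given a smooth metric $g_0$, one would like to achieve \eqref{densityone} for $g=\Phi g_0$ with a positive factor $\Phi\in C^\infty$. By Lee and Parker \cite[Theorem~5.1]{LeeParker}, this can be done up to an error of any finite order. Exact normalization was studied by Cao \cite{Cao} and G\"unther \cite{Gunther}, and the real-analytic case is due to G\"unther; see \cite[p.~173]{Gunther}. Zhang \cite{Zhang} recently showed that the $C^\infty$ existence statement of \cite{Cao} is false. He derived a necessary condition for normalization within an explicit family of metrics and asked whether a much stronger condition is both necessary and sufficient. We prove that it is.

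Let $n\ge3$, and let $S=S^{n-1}$ carry the round metric $h_0$ and the invariant probability measure. On $\R^n$, with Euclidean metric $\delta$, we use the coordinates $x=r\theta$ and $s=-\ln r$. The space of spherical harmonics of degree $\ell$ is $\cH_\ell$, the orthogonal projection onto it is $\Pi_\ell$, and $u_\ell=\Pi_\ell u$. Put
\[
 \mu_\ell=\sqrt{\frac{\ell(\ell+n-2)}{n-1}},\qquad
 \text{so that}\quad \frac{\ell}{\sqrt{n-1}}\le\mu_\ell\le\ell,\quad \mu_1=1 .
\]
A smooth function of $(s,\theta)$ is \emph{flat} if it and all its derivatives are $O(e^{-ks})$ for every $k$. Equivalently, it extends smoothly to $x=0$ with zero Taylor series. A \emph{profile} is a positive flat function $f\in C^\infty([1,\infty))$ such that
\begin{equation}\label{profile}
 |f'(s)|\le C_f\,e^{s/60}f(s)
\end{equation}
for some constant $C_f$. Examples are $e^{-s^p}$ with $p>1$, $e^{-s\ln s}$, and $\exp(-r^{-\alpha})$ with $0<\alpha\le1/60$. No monotonicity or convexity is assumed. We write
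\[
 \widehat f(\mu)=\int_1^\infty e^{\mu s}f(s)\dd s .
\]

\begin{theorem}\label{main}
Let $f$ be a profile and let $A\in C^\infty(S;\R)$. Define a smooth metric near $0\in\R^n$ by
\begin{equation}\label{metric}
 g_{f,A}=dr^2+r^2e^{2q/(n-1)}h_0,\qquad
 q(s,\theta)=A(\theta)\int_s^\infty f(t)\dd t .
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(i)] There is a smooth positive function $\Phi$ near $0$ such that $\Phi g_{f,A}$ is conformal normal at $0$.
\item[(ii)] For every $c>0$ and $\xi\in\R^n$ there is exactly one germ of such a function with $\Phi(0)=c$ and $d\Phi(0)=\xi$.
\item[(iii)] There are $C,b>0$ such that
\begin{equation}\label{mainrate}
 \|A_\ell\|_{L^2(S)}\le\frac{Ce^{b\ell}}{\widehat f(\mu_\ell)}\qquad(\ell\ge0).
\end{equation}
\end{enumerate}
For $f(s)=e^{-s^p}$ with $p>1$, these conditions hold if and only if
\begin{equation}\label{prate}
 e^{\omega_p(\Lambda)-b\Lambda}A\in L^2(S)\quad\text{for some }b>0,
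\end{equation}
where $\Lambda=\sqrt{-\Delta_S/(n-1)}$ and $\omega_p(\lambda)=(p-1)(\lambda/p)^{p/(p-1)}$.
\end{theorem}

The last assertion answers \cite[Question~3.2]{Zhang} affirmatively for all $p>1$ and $n\ge3$. The closest earlier result is \cite[Theorem~1.1]{Zhang}. It treats $f=e^{-s^2}$ and shows that (i) implies $\|A_\ell\|_{L^2(S)}\le Ce^{-\ell/(16(n-1))}$. For that profile, Theorem~\ref{main} says that (i) is \emph{equivalent} to
\begin{equation}\label{gaussian}
 \|A_\ell\|_{L^2(S)}\le C\exp\Bigl(-\frac{\ell^2}{4(n-1)}+b\ell\Bigr)
 \quad\text{for some }C,b>0 .
\end{equation}
Since $g_{f,A}-\delta$ is flat, these metrics are not analytic at $0$ unless $A=0$, and the analytic existence theory does not apply to them.

Here is an outline of the proof. Normalization amounts to finding a flat solution of a quasilinear equation
\[
 Nv=-fA+G,\qquad N=(n-1)\partial_s^2+\Delta_S,
\]
where $G$ collects the terms of higher order. The indicial roots $\mu_\ell$ of $N$ satisfy
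\begin{equation}\label{gap}
 \mu_{j+k}\le\mu_j+\mu_k-\tfrac14\qquad(j,k\ge1).
\end{equation}
Because of this gap, $G$ remains a small perturbation even when degree $\ell$ is measured with a weight close to the critical one, $e^{\mu_\ell s}$. A weight that grows slightly faster gives existence by contraction. For necessity we use a weight that grows slightly more slowly. A given smooth solution is not known to have finite norm for this weight, so we truncate the weight at a level dictated by the profile. A continuity argument then removes the truncation, estimating $v$ and $A$ together.

The form of the metrics, the reduction to a flat remainder by a M\"obius solution, and the idea of recovering $A_\ell$ by integrating against $e^{\mu_\ell s}$ are taken from \cite{Zhang}. The unknown $\ln(\rho/r)$ used below and the degree-by-degree inverse of $N$ go back to \cite{Cao}. Our norms combine weighted algebras of Beurling type (compare \cite{LST}) with the ordering of sum and supremum in \cite{CheminLerner}. A moving radius of analyticity is familiar from the abstract Cauchy--Kovalevskaya theorem \cite{Nirenberg} and from \cite{FoiasTemam}, and truncation of weights from Agmon's method \cite{Agmon}. Apart from standard interior elliptic estimates and interpolation, all the estimates we need are proved here.

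Section~\ref{sec:proof} contains the proof of Theorem~\ref{main}. In Section~\ref{sec:linear} we show that \eqref{mainrate} is also the exact condition for solving Cao's linear equation, and we give new counterexamples.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
We fix $f$ and $A$ and put
\[
 g_0=g_{f,A},\qquad \kappa=e^{-2q/(n-1)},\qquad
 B=-\partial_sq=fA,\qquad \gamma=\tfrac1{60}.
\]
The Cartesian components of $g_0-\delta$ are $(\kappa^{-1}-1)(\delta_{ij}-\theta_i\theta_j)$. They are flat, so $g_0$ is smooth at $0$. Constant factors preserve \eqref{densityone}, and we therefore consider only $\Phi(0)=1$. We write $d\Phi(0)=4\beta$.

Let $\Omega_i$ enumerate the rotation fields $x_j\partial_k-x_k\partial_j$, $j<k$. They commute with $\Pi_\ell$ and satisfy
\[
 \sum_i\Omega_i^2=\Delta_S,\qquad
 \sum_i\Omega_iu\,\Omega_i\tilde u=\ip{d_Su}{d_S\tilde u}_{h_0}.
\]
Let $\cJ u$ be the tuple of all derivatives of $u$ of orders one and two along the fields $\partial_s,\Omega_i$, and let $\cK=(q,\partial_sq,(\Omega_iq)_i)$. All these fields, including $\partial_s=-x\cdot\partial_x$, are linear in $x$.

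\subsection{The $n$-harmonic equation}\label{sec:equation}
Suppose that $g=\Phi g_0$ and that $\rho>0$ satisfies $|d\rho|_g=1$. Then
\[
 \divg_g\bigl(|d\ln\rho|_g^{n-2}\nabla_g\ln\rho\bigr)
 =\rho^{1-n}\Bigl(\Delta_g\rho-\frac{n-1}\rho\Bigr).
\]
If $\rho$ is the $g$-distance from $0$, the last bracket equals $\partial_\rho\ln\sqrt{\det(g_{ij})}$ in normal coordinates. Thus $g$ is conformal normal exactly when $\ln\rho$ is $n$-harmonic on a punctured neighborhood of $0$. The $n$-harmonic equation is conformally invariant, so we may write it in the metric $r^{-2}g_0=ds^2+\kappa^{-1}h_0$, whose volume density is $e^q$. With $\rho=re^w$ it becomes
\begin{equation}\label{E}
 \begin{gathered}
 \partial_s\bigl(e^qQ^{\frac{n-2}2}(\partial_sw-1)\bigr)
 +\sum_i\Omega_i\bigl(e^q\kappa\,Q^{\frac{n-2}2}\Omega_iw\bigr)=0,\\
 Q=(1-\partial_sw)^2+\kappa\sum_i(\Omega_iw)^2 .
 \end{gathered}
\end{equation}
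The factor is recovered as $\Phi=|d\rho|^2_{g_0}=e^{2w}Q$. On expanding the derivatives, the left side of \eqref{E} takes the form
\[
 B+Nw+\mathcal F(\cK,\cJ w).
\]
Here $\mathcal F$ is a function of finitely many real variables that depends only on $n$, is analytic near the origin, and satisfies $\mathcal F(0)=0$ and $d\mathcal F(0)=0$.

Let $W_\beta=1-2\beta\cdot x+|\beta|^2r^2$ and $w_\beta=-\frac12\ln W_\beta$. The function $\ln r+w_\beta=-\ln|x/r^2-\beta|$ is $n$-harmonic for $\delta$, by conformal invariance. Hence $w_\beta$ solves \eqref{E} with $q=0$, and the corresponding factor is $W_\beta^{-2}$. Put $Y=\cJ w_\beta$. For $w=w_\beta+v$, equation \eqref{E} is then
\begin{equation}\label{Nv}
 Nv=-B+\cG(Y,U),\qquad U=(\cK,\cJ v),
\end{equation}
where $\cG(Y,(\cK,V))=\mathcal F(0,Y)-\mathcal F(\cK,Y+V)$. We have $\cG(Y,0)=0$. Integration along a segment gives
\begin{equation}\label{Gdiff}
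 \cG(Y,U)-\cG(Y,\tilde U)=\sum_i a_i(Y,U,\tilde U)\,(U^i-\tilde U^i),
\end{equation}
where the $U^i$ are the entries of $U$ and the $a_i$ are analytic and vanish at the origin.

The first half of the next proof follows \cite[Sections~2.1--2.2]{Zhang}.

\begin{lemma}\label{lem:reduction}
The germs of smooth normalizing factors with $\Phi(0)=1$ and $d\Phi(0)=4\beta$ are exactly the functions $e^{2w}Q$, where $w=w_\beta+v$ and $v$ is a flat solution of \eqref{Nv} for large $s$.
\end{lemma}

\begin{proof}
Let $\Phi$ be such a factor. The squared distance $\sigma=\rho^2$ is smooth, and $|d\sigma|_{g_0}^2=4\Phi\sigma$. Denote homogeneous Taylor terms by superscripts. Then $\sigma^{(2)}=r^2$ and, for $j\ge3$,
\[
 4(j-1)\sigma^{(j)}=4\sum_{i=1}^{j-2}\Phi^{(i)}\sigma^{(j-i)}
 -\sum_{i=3}^{j-1}\ip{d\sigma^{(i)}}{d\sigma^{(j+2-i)}}_\delta .
\]
If $r^2$ divides two polynomials, it divides the inner product of their gradients. By induction, $r^2$ divides each $\sigma^{(j)}$. Borel's lemma now shows that $\sigma$ is $r^2$ times a smooth function, plus a flat function. So $w=\frac12\ln(\sigma/r^2)$ is smooth. Since $\sigma^{(3)}=2r^2\beta\cdot x$, the difference $v=w-w_\beta$ is $O(r^2)$.

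Suppose that $v$ has a first nonzero Taylor term $v^{(j)}$, where $j\ge2$. Then $Y=O(r)$ and $U=O(r^j)$, so \eqref{Nv} and \eqref{Gdiff} give $Nv^{(j)}=0$. But $v^{(j)}$ has only angular degrees $\ell\le j$. On these $N$ acts as multiplication by $(n-1)(j^2-\mu_\ell^2)$, which is positive because $\mu_j<j$. Hence $v$ is flat.

Conversely, let $v$ be a flat solution. Then $\Phi=e^{2w}Q$ differs from $W_\beta^{-2}$ by a flat function, so it is smooth and has the required first jet. For $g=\Phi g_0$, the function $\rho=re^w$ satisfies $|d\rho|_g=1$ off the origin, and $\rho/r\to1$. Every curve from a nearby point $x$ to $0$ therefore has length at least $\rho(x)$, and the flow line of $-\nabla_g\rho$ has exactly that length. Thus $\rho$ is the distance from $0$, and \eqref{E} says that $g$ is conformal normal.
\end{proof}

\subsection{The weighted algebras}\label{sec:algebra}
We work on a half cylinder $[s_0,\infty)\times S$. In the rest of this section, $C$ denotes constants that depend only on $n$, $\beta$ and $C_f$. In particular, they do not depend on $s_0$, on the degree, or on any truncation parameter.

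The sequence $\mu_\ell$ is concave, so $\mu_j+\mu_k-\mu_{j+k}$ is nondecreasing in $j$ and in $k$. For $j,k\ge1$ it is therefore at least $2-\mu_2\ge2-\sqrt3>1/4$. This proves \eqref{gap}, and shows that the increasing sequence
\[
 \nu_0=0,\qquad \nu_\ell=\mu_\ell-\tfrac14\quad(\ell\ge1)
\]
is subadditive. By a \emph{weight} we mean a sequence $\varphi=(\varphi_\ell)$ of continuous functions on $[s_0,\infty)$ such that
\begin{equation}\label{weight}
 \varphi_\ell\le\varphi_{\ell+1},\qquad
 \varphi_{j+k}\le\varphi_j+\varphi_k,\qquad
 0\le\varphi_\ell(s)\le\nu_\ell\,(s-s_0+1).
\end{equation}
The zero sequence is a weight.

For $P\in\cH_\ell$ put
\[
 [P]=2^{n+1}(1+\ell)^n\|P\|_{L^2(S)},
\]
and for a tuple take the sum over its entries. Since $\dim\cH_\ell\le(1+\ell)^{n-1}$, the addition theorem gives $\sup|P|\le(1+\ell)^{n-1}\|P\|_{L^2}\le[P]$. Also $[\Omega_iP]\le\sqrt{n-1}\,\mu_\ell[P]$. Given a weight $\varphi$, a continuous function $\chi(s)$, and a continuous function or tuple $u$ on the half cylinder, define
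\[
 \|u\|_{\varphi,\chi}=\sum_{\ell\ge0}\,\sup_{s\ge s_0}e^{\varphi_\ell(s)+\chi(s)}[u_\ell(s)].
\]
The functions of finite norm form a Banach space. If $u$ is flat, then $[u_\ell(s)]=O((1+\ell)^{-k}e^{-ks})$ for all $k$. In that case $\|u\|_{0,as}$ is finite for every $a$ and tends to zero as $s_0\to\infty$.

\begin{lemma}\label{lem:nonlinear}
Let $s_0$ be sufficiently large, depending only on $n$ and $\beta$. If $\varphi$ is a weight and $\|U\|_{\varphi,s/5},\|\tilde U\|_{\varphi,s/5}\le1$, then for every $\chi$
\begin{equation}\label{nonlinear}
 \|\cG(Y,U)-\cG(Y,\tilde U)\|_{\varphi,\chi+s/10}
 \le Ce^{-s_0/10}\|U-\tilde U\|_{\varphi,\chi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P\in\cH_j$ and $\tilde P\in\cH_k$ with $j\le k$. The component $\Pi_\ell(P\tilde P)$ vanishes unless $|\ell-k|\le j$. For each of these $2j+1$ degrees,
\[
 [\Pi_\ell(P\tilde P)]
 \le2^{n+1}\,2^n(1+k)^n(1+j)^{n-1}\|P\|_{L^2}\|\tilde P\|_{L^2}
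 =\frac{[P][\tilde P]}{2j+2},
\]
and $\varphi_\ell\le\varphi_j+\varphi_k$. Apply this to the components of two functions $u$ and $\tilde u$. Taking the supremum in $s$ for each triple $(j,k,\ell)$ and then summing, we obtain
\begin{equation}\label{product}
 \|u\tilde u\|_{\varphi,\chi+\tilde\chi}
 \le\|u\|_{\varphi,\chi}\|\tilde u\|_{\varphi,\tilde\chi}.
\end{equation}
A monomial of degree $k\ge1$ in the entries of a tuple $u$ thus has $\|\cdot\|_{\varphi,s/5}$ norm at most $\|u\|_{\varphi,s/5}\|u\|_{\varphi,0}^{k-1}$. Moreover $\|u\|_{\varphi,0}\le e^{-s_0/5}\|u\|_{\varphi,s/5}$. Hence, if $a$ is a convergent power series with $a(0)=0$ and $s_0$ is large in terms of $a$, there is a constant $C_a$ with
\begin{equation}\label{composition}
 \|a(u)\|_{\varphi,s/5}\le C_a\|u\|_{\varphi,s/5}
 \qquad\text{whenever }\|u\|_{\varphi,s/5}\le3.
\end{equation}

The coordinates $x_i=e^{-s}\theta_i$ have degree one, and $\nu_1=3/4$. By \eqref{weight},
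\[
 \|x\|_{\varphi,s/5}\le C\sup_{s\ge s_0}e^{\frac34(s-s_0)+\frac s5-s}=Ce^{-4s_0/5}.
\]
The entries of $Y$ are analytic functions of $x$ that vanish at $0$, so \eqref{composition} gives $\|Y\|_{\varphi,s/5}\le1$ for large $s_0$. A second use of \eqref{composition} gives
\[
 \|a_i(Y,U,\tilde U)\|_{\varphi,s/10}
 \le e^{-s_0/10}\|a_i(Y,U,\tilde U)\|_{\varphi,s/5}\le Ce^{-s_0/10}.
\]
Now \eqref{nonlinear} follows from \eqref{Gdiff} and \eqref{product}.
\end{proof}

\subsection{The radial estimates}\label{sec:radial}
Call $s_0\ge1$ \emph{admissible} if Lemma~\ref{lem:nonlinear} applies and
\[
 \eta:=\gamma^{-1}e^{-\gamma s_0}\le1,\qquad
 e^{2s}f(s)\le e^{2s_0}f(s_0)\quad(s\ge s_0).
\]
For large $R$, a maximum point of $e^{2s}f$ on $[R,\infty)$ is admissible. So there are arbitrarily large admissible values, and from now on $s_0$ is always one of them. Put
\[
 \tau_\pm(s)=s-s_0\pm\int_{s_0}^se^{-\gamma t}\dd t,\qquad
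 I(\mu)=\int_{s_0}^\infty e^{\mu(t-s_0)}f(t)\dd t .
\]
The functions $\tau_\pm$ are nonnegative and increasing, and they differ from $s-s_0$ by at most $\eta$.

Let $\psi$ be the supremum of all affine functions that lie below $-\ln f$ on $[s_0,\infty)$. It is convex, and $f\le e^{-\psi}$. Derivatives of convex functions will mean right derivatives. With $L=C_fe^\gamma/\gamma$, we claim that
\begin{gather}
 e^{-\psi(s_0)}=f(s_0),\qquad 2\le\psi'(s)\le Le^{\gamma s},\label{psi1}\\
 e^{-\psi(s)}\le C\,I(\mu)\,e^{\gamma s-\mu(s-s_0)}\qquad(\mu\ge0,\ s\ge s_0).\label{psi2}
\end{gather}
Admissibility provides an affine minorant of slope $2$ that touches $-\ln f$ at $s_0$. This gives the equality and the lower bound in \eqref{psi1}. The upper bound follows from \eqref{profile} and
\[
 \psi'(s)\le\psi(s+1)-\psi(s)\le\ln f(s_0)-\ln f(s+1).
\]
Next, by \eqref{profile}, $f\ge C^{-1}f(s)$ on $[s,s+e^{-\gamma s}]$. Integrating over this interval proves \eqref{psi2} with $f$ in place of $e^{-\psi}$. That inequality exhibits an affine minorant of $-\ln f$, so it implies \eqref{psi2} itself.

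Since $\psi'\ge2$, we have $\int_s^\infty f\le e^{-\psi(s)}$, and therefore
\begin{equation}\label{Kbound}
 [\cK_\ell(s)]\le C(1+\mu_\ell)[A_\ell]e^{-\psi(s)}.
\end{equation}

Consider now a $C^2$ function $u$ of $s$ with values in $\cH_\ell$. Write $\mu=\mu_\ell$ and $y_\pm=u'\pm\mu u$. Then $Nu=(n-1)(u''-\mu^2u)$, and
\begin{gather}
 (n-1)(e^{\mp\mu s}y_\pm)'=e^{\mp\mu s}Nu,\label{factor}\\
 [\cJ u]\le C\bigl([Nu]+(1+\mu)([y_+]+[y_-])\bigr).\label{jet}
\end{gather}
If $u$ is flat, integration of \eqref{factor} from infinity gives
\begin{equation}\label{frominfinity}
 (n-1)y_\pm(s)=-\int_s^\infty e^{\mp\mu(t-s)}Nu(t)\dd t .
\end{equation}

\begin{lemma}\label{lem:ode}
Let $\chi$ be a convex function on $[s_0,\infty)$ with $0\le\chi'\le Le^{\gamma s}$. Let $u$ be flat with values in $\cH_\ell$, and put $D=(1+\mu)[y_-(s_0)]$. If
\[
 [Nu]\le e^{-\gamma s}\bigl(He^{-\mu\tau_-}+\tilde He^{-\chi}\bigr)
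\]
for constants $H,\tilde H\ge0$, then
\[
 [\cJ u]\le C\Bigl(He^{-\mu\tau_-}+\tilde He^{\gamma s-\chi}
 +D\min\bigl\{e^{-\mu\tau_-},e^{\chi(s_0)-\chi}\bigr\}\Bigr).
\]
\end{lemma}

\begin{proof}
As $\tau_-$ and $\chi$ are nondecreasing, \eqref{frominfinity} gives
\[
 (1+\mu)[y_+]\le\frac{1+\mu}{\gamma+\mu}\bigl(He^{-\mu\tau_-}+\tilde He^{-\chi}\bigr).
\]
For $\mu=0$ we have $y_-=y_+$. By \eqref{jet}, it remains to bound $\mu[y_-(s)]$ when $\mu\ge1$.

Fix $s$ and put $\lambda=\chi'(s)$. Convexity of $\chi$ and the identity $(t-\tau_-(t))'=e^{-\gamma t}$ give, for all $t\ge s_0$,
\begin{equation}\label{integrand}
 \mu e^{\mu(t-s)}[Nu(t)]
 \le He^{-\mu s}\frac d{dt}e^{\mu(t-\tau_-(t))}
 +\mu\tilde He^{-\chi(s)}e^{(\mu-\lambda)(t-s)-\gamma t}.
\end{equation}

Suppose first that $\mu\le\lambda$, so that $\mu e^{-\gamma s}\le L$. We use \eqref{frominfinity}. On $[s,\infty)$ the function $t-\tau_-(t)$ increases by $e^{-\gamma s}/\gamma$. The integral of \eqref{integrand} over that interval is therefore at most
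\[
 e^{L/\gamma}He^{-\mu\tau_-(s)}+(L/\gamma)\tilde He^{-\chi(s)}.
\]

If $\mu>\lambda$, we integrate \eqref{factor} from $s_0$ instead. The integral of \eqref{integrand} over $[s_0,s]$ is at most
\[
 He^{-\mu\tau_-(s)}+\mu\min\Bigl\{\frac1\gamma,\frac1{\mu-\lambda}\Bigr\}\tilde He^{-\chi(s)}
 \le He^{-\mu\tau_-(s)}+\Bigl(1+\frac\lambda\gamma\Bigr)\tilde He^{-\chi(s)},
\]
and $\lambda\le Le^{\gamma s}$. The boundary term is at most $De^{-\mu(s-s_0)}$. Finally, $\mu(s-s_0)$ is at least $\mu\tau_-(s)$, and also at least $\lambda(s-s_0)\ge\chi(s)-\chi(s_0)$.
\end{proof}

\subsection{The decay of a flat solution}\label{sec:decay}
In this subsection and the next, $v$ is a flat solution of \eqref{Nv}, with $U=(\cK,\cJ v)$ and $G=\cG(Y,U)$. Put
\[
 \begin{gathered}
 D_\ell=(1+\mu_\ell)[v_\ell'(s_0)-\mu_\ell v_\ell(s_0)],\qquad
 M_0=\frac{s_0}4-\psi(s_0),\\
 \varepsilon=e^{-s_0/10}+e^{s_0/4}\sum_{\ell\ge0}\bigl(D_\ell+f(s_0)(1+\mu_\ell)[A_\ell]\bigr).
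 \end{gathered}
\]
Since $v$ and $f$ are flat and $A$ is smooth, $\varepsilon\to0$ as $s_0\to\infty$. We first prove that, for large $s_0$,
\begin{equation}\label{apriori}
 \|U\|_{0,\psi-2\gamma s}\le C\varepsilon e^{-M_0}.
\end{equation}

For $T>s_0$, let $\chi_T$ equal $\psi-\gamma s$ on $[s_0,T]$, and continue it affinely with slope $\psi'(T)-\gamma$. Then $\chi_T\le\psi-\gamma s$, and $\chi_T$ satisfies the hypothesis of Lemma~\ref{lem:ode}. Flatness shows that $Z_T=\|U\|_{0,\chi_T-\gamma s}$ is finite, and that $\|U\|_{0,s/5}\le1$ for large $s_0$. Since $2\gamma\le1/10$, Lemma~\ref{lem:nonlinear} with $\tilde U=0$ gives
\[
 \|G\|_{0,\chi_T+\gamma s}\le Ce^{-s_0/10}Z_T.
\]
Apply Lemma~\ref{lem:ode} to $v_\ell$ with $H=0$ and $\tilde H=[A_\ell]+\sup_se^{\chi_T+\gamma s}[G_\ell]$. Adding \eqref{Kbound} and summing over $\ell$, we find
\[
 Z_T\le C\sum_\ell\bigl((1+\mu_\ell)[A_\ell]+e^{\psi(s_0)}D_\ell\bigr)+Ce^{-s_0/10}Z_T.
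\]
The sum is at most $\varepsilon e^{-M_0}$. For large $s_0$, independently of $T$, the last term can be absorbed. Letting $T\to\infty$ and using Fatou's lemma proves \eqref{apriori}.

\subsection{The sharp coefficient estimate}\label{sec:necessity}
For $M\ge M_0$, the function $M+\psi-s/4$ is nonnegative by \eqref{psi1}. Truncation at a nonnegative level preserves \eqref{weight}, so
\[
 \varphi^M_\ell=\min\{\nu_\ell\tau_-,\ M+\psi-s/4\}
\]
is a weight. Put $X(M)=\|U\|_{\varphi^M,s/5}$. Because $\frac14-\frac15=3\gamma$, estimate \eqref{apriori} gives $X(M_0)\le C\varepsilon$. Also
\[
 X(M)\le X(M')\le e^{M'-M}X(M)\qquad(M_0\le M\le M'),
\]
so $X$ is finite and continuous.

\begin{lemma}\label{lem:bootstrap}
If $X(M)\le1$, then $X(M)\le C\varepsilon$.
\end{lemma}

\begin{proof}
Let $H_\ell=\sup_se^{\varphi^M_\ell+3s/10}[G_\ell]$. By Lemma~\ref{lem:nonlinear},
\begin{equation}\label{Hsum}
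 \sum_\ell H_\ell\le Ce^{-s_0/10}.
\end{equation}
The term of degree zero in $X(M)$ does not depend on $M$, so it is at most $X(M_0)$. Fix $\ell\ge1$, and write $\mu=\mu_\ell$, $I=I(\mu)$ and
\[
 \Theta(s)=e^{-s_0/4-\mu\tau_-(s)}+e^{-M-\psi(s)}.
\]
We have $\nu_\ell\tau_-+s/4=\mu\tau_-+(s-\tau_-)/4$ and $s_0\le s-\tau_-\le s_0+1$. Together with $\frac3{10}-\frac14=3\gamma$, this gives
\begin{equation}\label{Theta}
 e^{-\varphi^M_\ell-s/4}\le\Theta\le3e^{-\varphi^M_\ell-s/4},\qquad
 [G_\ell]\le H_\ell e^{-3\gamma s}\Theta .
\end{equation}

We begin with $A_\ell$. Formula \eqref{frominfinity} for $y_-$ at $s_0$ reads
\begin{equation}\label{moment}
 IA_\ell=(n-1)\bigl(v_\ell'(s_0)-\mu v_\ell(s_0)\bigr)
 +\int_{s_0}^\infty e^{\mu(t-s_0)}G_\ell(t)\dd t .
\end{equation}
For the first term of $\Theta$ we use
\[
 \mu\int_{s_0}^\infty e^{\mu(t-s_0-\tau_-(t))}e^{-\gamma t}\dd t=e^{\mu\eta}-1.
\]
For the second we integrate by parts and apply \eqref{psi1} and \eqref{psi2}:
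\[
 \begin{aligned}
 \mu\int_{s_0}^\infty e^{\mu(t-s_0)-\psi-3\gamma t}\dd t
 &\le\int_{s_0}^\infty(\psi'+3\gamma)e^{\mu(t-s_0)-\psi-3\gamma t}\dd t\\
 &\le CI\int_{s_0}^\infty e^{-\gamma t}\dd t\le CI .
 \end{aligned}
\]
Here the boundary term at $s_0$ is negative, and the one at infinity vanishes by \eqref{psi2}. Hence
\begin{equation}\label{Abound}
 \mu I[A_\ell]\le C\bigl(D_\ell+H_\ell e^{-s_0/4}e^{\mu\eta}+H_\ell e^{-M}I\bigr).
\end{equation}

To cancel the factor $e^{\mu\eta}$, we use \eqref{psi2} at the shifted point $s^*=s+e^{-\gamma s}/\gamma$. This point satisfies $s^*\le s+1$ and $s^*-s_0=\tau_-(s)+\eta$, and \eqref{psi1} gives $\psi(s^*)-\psi(s)\le C$. Thus
\[
 e^{-\psi(s)}\le Ce^{-\psi(s^*)}\le CIe^{\gamma s-\mu\tau_-(s)-\mu\eta}.
\]
Multiplying \eqref{Abound} by $e^{-\psi(s)}/I$, we obtain
\begin{equation}\label{source}
 \mu[A_\ell]e^{-\psi}\le C\bigl(e^{s_0/4}D_\ell+H_\ell\bigr)e^{\gamma s}\Theta .
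\end{equation}

We turn to $v_\ell$. By \eqref{Nv} and \eqref{Theta}, Lemma~\ref{lem:ode} applies with
\[
 \chi=\psi-\gamma s,\qquad H=H_\ell e^{-s_0/4},\qquad \tilde H=[A_\ell]+H_\ell e^{-M}.
\]
It yields $[\cJ v_\ell]\le C(H+D_\ell)e^{-\mu\tau_-}+C\tilde He^{2\gamma s-\psi}$. Combining this with \eqref{Kbound}, \eqref{source} and \eqref{Theta}, we get
\[
 [U_\ell]\le C\bigl(e^{s_0/4}D_\ell+H_\ell\bigr)e^{3\gamma s}\Theta
 \le C\bigl(e^{s_0/4}D_\ell+H_\ell\bigr)e^{-\varphi^M_\ell-s/5}.
\]
Summing over $\ell\ge1$ and using \eqref{Hsum} proves the lemma.
\end{proof}

Fix $s_0$ so large that the bounds $C\varepsilon$ for $X(M_0)$ and in Lemma~\ref{lem:bootstrap} are at most $1/2$. The continuous function $X$ then starts in $[0,1/2]$ and takes no value in $(1/2,1]$. So $X(M)\le1/2$ for all $M\ge M_0$, and monotone convergence gives
\begin{equation}\label{regularity}
 \|U\|_{\nu\tau_-,s/5}\le\tfrac12,
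\end{equation}
where $\nu\tau_\pm$ denotes the weight $(\nu_\ell\tau_\pm)_\ell$.

In particular, \eqref{Hsum} and \eqref{Abound} hold for every $M\ge M_0$. Since $H_\ell\le C$ and $D_\ell\le\varepsilon$, letting $M\to\infty$ in \eqref{Abound} gives $I(\mu_\ell)[A_\ell]\le Ce^{\mu_\ell}$ for $\ell\ge1$. Finally,
\begin{equation}\label{compare}
 e^{\mu s_0}I(\mu)\le\widehat f(\mu)\le e^{\mu s_0}\Bigl(I(\mu)+\int_1^{s_0}f\dd t\Bigr).
\end{equation}
As $[A_\ell]$ is bounded and $\mu_\ell\le\ell$, we obtain \eqref{mainrate} with $b=s_0+1$. By Lemma~\ref{lem:reduction}, this proves that (i) implies (iii).

\subsection{The construction of flat solutions}\label{sec:existence}
Now assume (iii), fix any $\beta\in\R^n$, and use the weight $\varphi=\nu\tau_+$. Define an operator $\cS$ degree by degree:
\begin{equation}\label{S}
 (\cS h)_\ell(s)=\frac1{n-1}\int_s^\infty\frac{\sinh(\mu_\ell(t-s))}{\mu_\ell}\,h_\ell(t)\dd t .
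\end{equation}
For $\ell=0$ the quotient is read as $t-s$. If $h_\ell=O(e^{-as})$ for some $a>\mu_\ell$, then $u=(\cS h)_\ell$ satisfies $Nu=h_\ell$ and \eqref{frominfinity}. By \eqref{jet},
\begin{equation}\label{Smode}
 [(\cJ\cS h)_\ell(s)]\le C\Bigl([h_\ell(s)]
 +(1+\mu_\ell)\int_s^\infty e^{\mu_\ell(t-s)}[h_\ell(t)]\dd t\Bigr).
\end{equation}
For $\ell\ge1$ we have $[u]\le[\Delta_Su]\le[\cJ u]$. Hence, whenever the series defining $\|\cJ\cS h\|_{\varphi,s/5}$ is finite, the components \eqref{S} sum in $C^2$ to a solution of $N\cS h=h$ that tends to zero as $s\to\infty$.

\begin{lemma}\label{lem:inverse}
There is a constant $C_1$, depending only on $n$, such that
\begin{equation}\label{Sbound}
 \|\cJ\cS h\|_{\varphi,s/5}\le C_1\|h\|_{\varphi,3s/10}.
\end{equation}
Moreover, $U^*=(\cK,-\cJ\cS B)$ satisfies $\|U^*\|_{\varphi,s/5}\to0$ as $s_0\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $[h_\ell]\le He^{-\varphi_\ell-3s/10}$. Then $h_\ell=O(e^{-(\mu_\ell+1/20)s})$, so \eqref{Smode} applies. For $\ell=0$ its right side is at most $CHe^{-3s/10}$. For $\ell\ge1$, put $\zeta(t)=\nu_\ell(\tau_+(t)-t)$. Then $\zeta'=\nu_\ell e^{-\gamma t}$ and $\varphi_\ell(t)+t/4=\zeta(t)+\mu_\ell t$. Since $1+\mu_\ell\le3\nu_\ell$,
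\[
 (1+\mu_\ell)\int_s^\infty e^{\mu_\ell(t-s)}[h_\ell]\dd t
 \le3He^{-\mu_\ell s}\int_s^\infty\zeta'e^{-\zeta}\dd t
 \le3He^{-\varphi_\ell(s)-s/4}.
\]
Summation over $\ell$ proves \eqref{Sbound}.

By (iii), there is a number $b'$ with $[A_\ell]\widehat f(\mu_\ell)\le e^{b'\mu_\ell}$ for all $\ell\ge1$. Then \eqref{compare} gives $[A_\ell]I(\mu_\ell)\le e^{-(s_0-b')\mu_\ell}$. From \eqref{Kbound}, \eqref{Smode} and \eqref{psi2},
\[
 [U^*_\ell(s)]\le C\mu_\ell[A_\ell]I(\mu_\ell)e^{\gamma s-\mu_\ell(s-s_0)}\qquad(\ell\ge1).
\]
We also have $\varphi_\ell\le(\mu_\ell-\frac14)(s-s_0)+\mu_\ell$ and $\gamma+\frac15<\frac14$. The positive degrees therefore contribute at most
\[
 Ce^{s_0/4}\sum_{\ell\ge1}\mu_\ell e^{-(s_0-b'-1)\mu_\ell}
\]
to $\|U^*\|_{\varphi,s/5}$. This tends to zero because $\mu_\ell\ge\max\{1,\ell/\sqrt{n-1}\}$. The component $U^*_0$ is a flat function that does not depend on $s_0$, so its contribution tends to zero as well.
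\end{proof}

Take $s_0$ so large that $\|U^*\|_{\varphi,s/5}\le1/2$. On the closed ball $\|h\|_{\varphi,3s/10}\le1/(2C_1)$, consider the map
\[
 h\longmapsto\cG\bigl(Y,\,U^*+(0,\cJ\cS h)\bigr).
\]
By Lemmas~\ref{lem:nonlinear} and~\ref{lem:inverse}, both the norm of its values and its Lipschitz constant are at most $Ce^{-s_0/10}$. For large $s_0$ it has a fixed point $G$. Then $v=\cS(G-B)$ is a $C^2$ solution of \eqref{Nv}, and $U=(\cK,\cJ v)$ satisfies $\|U\|_{\varphi,s/5}\le1$.

It remains to show that $v$ is smooth and flat. We claim that $\|U\|_{0,as}<\infty$ for all $a$. This holds for $a=1/5$. Assume it for some $a\ge1/5$, and put $a'=a+1/10$. Lemma~\ref{lem:nonlinear}, with the zero weight, gives $\|G\|_{0,a's}<\infty$. Since also $\|G\|_{\varphi,3s/10}<\infty$, each component satisfies
\[
 G_\ell=O\bigl(e^{-\max\{a',\,\mu_\ell+1/20\}s}\bigr).
\]
By \eqref{Smode} and the flatness of $U^*_\ell$, we get $U_\ell=O(e^{-a's})$ for each fixed $\ell$. This handles the finitely many degrees with $\nu_\ell<a'$. For the others, $\varphi_\ell\ge a'(s-s_0)$, so together they contribute at most $e^{a's_0}\|U\|_{\varphi,0}$ to $\|U\|_{0,a's}$. The claim follows by induction. Integrating $\partial_sv$ from infinity, we conclude that $v=O(e^{-as})$ for every $a$.

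The function $w=w_\beta+v$ is bounded in $C^2$ and solves \eqref{E}, with $Q$ close to $1$. That equation is quasilinear and uniformly elliptic, and all derivatives of $q$ are bounded. Interior Schauder theory shows that $w$ is smooth, and that each of its derivatives is bounded on $[s,s+1]\times S$ uniformly for $s\ge s_0+1$. The same is then true of $v$. On these sets, the interpolation inequality $\|v\|_{C^k}\le C_k\|v\|_{C^0}^{1/2}\|v\|_{C^{2k}}^{1/2}$ shows that $v$ is flat. By Lemma~\ref{lem:reduction}, this proves the existence statement in (ii).

\subsection{Uniqueness and the power profiles}\label{sec:uniqueness}
Let $v$ and $\tilde v$ be flat solutions of \eqref{Nv} for the same $\beta$. For a common $s_0$, the corresponding tuples $U$ and $\tilde U$ both satisfy \eqref{regularity}. Let $s_1\ge s_0+2$ be admissible, and form $\tau_+$ and the norms with $s_1$ as base point. The new $\tau_+$ is at most $s-s_0-1$, and hence at most the old $\tau_-$. So $U$ and $\tilde U$ have norm at most $1/2$ in $\|\cdot\|_{\nu\tau_+,s/5}$.

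Since $v-\tilde v$ is flat, \eqref{frominfinity} gives $v-\tilde v=\cS(\cG(Y,U)-\cG(Y,\tilde U))$. By \eqref{nonlinear} and \eqref{Sbound},
\[
 \|U-\tilde U\|_{\nu\tau_+,s/5}\le Ce^{-s_1/10}\|U-\tilde U\|_{\nu\tau_+,s/5}.
\]
For large $s_1$ this forces $v=\tilde v$ on $[s_1,\infty)\times S$. Thus (iii) implies (ii). Clearly (ii) implies (i), so the three conditions are equivalent.

Finally, let $f=e^{-s^p}$. The function $\mu s-s^p$ has maximum $\omega_p(\mu)$, attained at $s_\mu=(\mu/p)^{1/(p-1)}$. For large $\mu$, it is at least $\omega_p(\mu)-1$ on $[s_\mu-1/\mu,s_\mu]$, and at most $-\mu s$ for $s\ge(2\mu)^{1/(p-1)}$. Hence
\[
 \frac{e^{\omega_p(\mu)}}{e\mu}\le\widehat f(\mu)
 \le\bigl(1+(2\mu)^{1/(p-1)}\bigr)e^{\omega_p(\mu)}.
\]
Since $\mu_\ell$ is comparable to $\ell$, condition \eqref{mainrate} says that $e^{\omega_p(\mu_\ell)-b\mu_\ell}\|A_\ell\|_{L^2(S)}$ is bounded for some $b$. After an increase of $b$, a bounded sequence of this form becomes square summable. So \eqref{mainrate} is equivalent to \eqref{prate}, and Theorem~\ref{main} is proved.\qed

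\section{The linear equation and further counterexamples}\label{sec:linear}
Cao's linearized operator is $\mathscr L_0=\Delta_{\R^n}+(n-2)\partial_r^2=r^{-2}N$. For the metric \eqref{metric}, the first step of his iteration requires a flat solution of
\begin{equation}\label{linear}
 \mathscr L_0v=-r^{-2}f(-\ln r)A(\theta).
\end{equation}
Zhang \cite[Section~3]{Zhang} gave an example in which there is none. Within the family \eqref{metric}, this turns out to be the only obstruction.

\begin{corollary}\label{cor:linear}
The metric $g_{f,A}$ has a smooth conformal normal representative at $0$ if and only if \eqref{linear} has a flat solution near $0$. In particular, for a fixed profile, the functions $A$ that allow normalization form a vector space.
\end{corollary}

\begin{proof}
If $v$ is a flat solution of \eqref{linear}, then \eqref{moment} holds with $G=0$. So $I(\mu_\ell)[A_\ell]$ is bounded, and \eqref{compare} gives \eqref{mainrate}.

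Conversely, assume \eqref{mainrate}. By Lemma~\ref{lem:inverse}, $v=-\cS B$ solves \eqref{linear}, and $\|\cJ v\|_{\nu\tau_+,0}<\infty$ for large $s_0$. Each component $v_\ell$ is flat. Separating the degrees with $\nu_\ell<a$ from the others, as in Section~\ref{sec:existence}, we see that $v=O(e^{-as})$ for every $a$. Interior estimates for $N$ show that $v$ is flat.
\end{proof}

The threshold is visible in a simple example. Choose real $P_\ell\in\cH_\ell$ of unit $L^2$ norm, and for $t>0$ put
\[
 f(s)=e^{-s^2},\qquad A=\sum_{\ell\ge1}e^{-t\ell^2}P_\ell .
\]
Each such $A$ is the restriction of a harmonic function on all of $\R^n$, and it satisfies the necessary condition of \cite[Theorem~1.1]{Zhang}. By \eqref{gaussian}, however, $g_{f,A}$ can be normalized exactly when $t\ge1/(4(n-1))$.

If the profile is allowed to vary, only polynomials fail to give a counterexample.

\begin{corollary}\label{cor:polynomial}
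Let $A\in C^\infty(S;\R)$. The metric $g_{f,A}$ has a smooth conformal normal representative at $0$ for every profile $f$ if and only if $A$ is the restriction of a polynomial.
\end{corollary}

\begin{proof}
A polynomial has finitely many nonzero components, so it satisfies \eqref{mainrate}. If $A$ is not a polynomial, choose degrees $\ell_j$, $j\ge1$, with $A_{\ell_j}\ne0$ and $\mu_{\ell_j}\ge j$. Then choose numbers $T_j$ with
\[
 T_{j+1}\ge T_j+1,\qquad (T_j-1)\|A_{\ell_j}\|_{L^2(S)}\ge e^{\ell_j^2}.
\]
Let $\vartheta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
\[
 f(s)=\exp\Bigl(-\int_1^s\sum_{j\ge1}\vartheta(t-T_j)\dd t\Bigr).
\]
The function $-f'/f$ lies between $0$ and $s$ and tends to infinity, and each of its derivatives is bounded. So $f$ is a profile. On $[1,T_j]$ we have $f(s)\ge e^{-js}$, and therefore $\widehat f(\mu_{\ell_j})\ge T_j-1$. Thus $\widehat f(\mu_{\ell_j})\|A_{\ell_j}\|_{L^2(S)}\ge e^{\ell_j^2}$, and \eqref{mainrate} fails.
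\end{proof}

We end with two problems that our method leaves open. The exponent $1/60$ in \eqref{profile} has not been optimized. Some restriction of this kind is needed in our proof, because each loss of a factor $\psi'$ is paid for by the fixed gap \eqref{gap}.

\begin{question}
Are conditions (i)--(iii) of Theorem~\ref{main} equivalent for every positive flat function $f$, and in particular for $f=e^{-1/r}$?
\end{question}

The characterization of all smooth metrics that can be normalized \cite[Question~3.1]{Zhang} is also not settled here. The equivalence of (i) and (ii) suggests a first step.

\begin{question}
If a smooth metric has one smooth normalizing factor at a point, does it have one with every prescribed first jet of positive value?
\end{question}

\end{document}
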